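\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Limiting amplitude principle in dispersive media]{Limiting amplitude principle for Maxwell's equations in dispersive media, and superlensing in the time domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

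\begin{document}

\begin{abstract}
We consider Maxwell's equations in $\R^3$ with a bounded passive medium, which may be dispersive, lossless and of negative index, and on which no regularity is imposed. A time-harmonic source is switched on at $t=0$. We prove that the field outside the medium settles to a time-harmonic state, for all frequencies outside a null set. At the remaining frequencies, where plasmon resonances may accumulate, we obtain convergence for data in suitable absorption spaces. Finally, we describe these spaces for the spherical superlens at its working frequency. It follows that the lossless lens does form its perfect image as $t\to\infty$. We also find the critical radius below which a source makes the field blow up, and the exponent of the blow-up.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with electromagnetic waves scattered by a dispersive medium occupying a compact set $K\subset\R^3$ with connected complement $\Omega$. We write $u=(E,H)$ and denote by
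$$A_0u:=(i\curl H,\,-i\curl E)$$
the free Maxwell operator, self-adjoint in $L^2(\R^3;\C^6)$. At frequency $z$, the permittivity and the permeability form a $6\times 6$ matrix $m(z,x)$, equal to $1$ in $\Omega$, which we take of the passive form
$$z\,m(z,x)=z\,m_\infty(x)+\int_\R\frac{\tau_x(\rd\lambda)}{\lambda-z}.$$
Here $m_\infty$ is Hermitian, bounded and uniformly positive, and $\tau_x$ is a non-negative matrix measure of uniformly bounded mass. Both are merely measurable in $x$. The Drude law $m=m_\infty-q^2/z^2$, which is the standard model of a lossless negative index material, corresponds to $\tau_x=q(x)^2\delta_0$.

After adding a polarization $p(x,\lambda)$, Maxwell's equations are generated by
$$A(u,p):=\Big(m_\infty^{-1}\Big(A_0u+\int\tau_x(\rd\lambda)\,p\Big),\ \lambda p+u\Big).$$
This operator is self-adjoint for the energy $\int\langle u,m_\infty u\rangle\,\rd x+\iint\langle p,\tau_x(\rd\lambda)p\rangle\,\rd x$, see \cite{Ti,FS}. Eliminating $p$ from $(A-z)(u,p)=(f,0)$ gives $(A_0-zm(z))u=m_\infty f$. Our general results use only the following property:
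\begin{equation}\label{BB}
\begin{gathered}
A\text{ is self-adjoint in }\cH=\cH_0\oplus L^2(\Omega;\C^6),\\
C_0^\infty(\Omega;\C^6)\subset D(A),\quad\text{and}\quad A=A_0\text{ on this subspace}.
\end{gathered}
\end{equation}
This is a black box in the sense of \cite{SZ}, but without the usual compactness assumption, which fails for dispersive media.

For an open set $O\subset\Omega$ we put $\cS(O):=A_0\,C_0^\infty(O;\C^6)$. Its elements are currents that carry no charge. If $f\in\cS(\Omega)$ is switched on at a frequency $\omega\neq0$, the solution of $i\partial_tU=AU-e^{-i\omega t}f$, $U(0)=0$, is
$$U(t)=e^{-i\omega t}\Phi(t)f,\qquad \Phi(t)=\Phi_\omega(t):=i\int_0^te^{-is(A-\omega)}\rd s .$$
We say that the \emph{limiting amplitude principle} holds in $O$ if $\Phi(t)f$ converges in $C^\infty(O)$ as $t\to+\infty$. The resolvent $R(z):=(A-z)^{-1}$ satisfies
\begin{equation}\label{Abel}
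R(\omega+i\delta)f=\delta\int_0^\infty e^{-\delta t}\Phi(t)f\,\rd t,\qquad\delta>0 .
\end{equation}
Hence the limit, when it exists, is also that of $R(\omega+i\delta)f$ as $\delta\downarrow0$. The limiting amplitude principle is thus stronger than the limiting absorption principle, and it is what justifies time-harmonic computations.

For non-dispersive media the principle is classical \cite{Mo,Ei,LP}. For negative index media the time-harmonic problem may be ill posed, and much less is known. The Cauchy problem is well posed \cite{NV}. The plane interface between vacuum and a Drude medium was studied by Gralak and Tip \cite{GT}, and by Cassier, Hazard and Joly \cite{CHJ}. The latter prove the principle away from finitely many frequencies, and exhibit a linear growth in time at a critical one. Interfaces with corners were examined numerically in \cite{CCS}. The problem for a general medium is raised in the survey \cite{NgS}.

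The best known applications of these media take place at a critical frequency. They are the perfect lens \cite{NMM,Pe,RP} and cloaking by anomalous localized resonance \cite{MN}. The mathematical results on them \cite{ACKLM,KLSW,NgL,NgA,NgC} concern a time-harmonic equation with a small added loss. The evolution of a flat lens has been described by formal arguments \cite{GS,WP}, but we know of no proof that a lossless lens, started from rest, ever produces its image. The difficulty is that infinitely many plasmon resonances accumulate at the working frequency, so that the spectral density cannot be expected to be bounded near it.

Popoff and Soccorsi \cite{PS} met the same kind of obstruction for the magnetic Dirichlet Laplacian in a half-plane, whose band functions approach the Landau levels without reaching them. Their idea is to offset the blow-up of the spectral density at such a non-attained threshold by the decay of the Fourier coefficients of the data. This leads them to absorption spaces, defined by a H\"older vanishing condition at the threshold, whose elements turn out to have analyticity and localization properties. We follow this idea, with the angular momentum $l$ in place of their Fourier variable, and the critical frequency in place of the Landau level.

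We first show in Theorem \ref{T:ae} that, for every medium, the limiting amplitude principle holds in $\Omega$ at almost every frequency. Corners, rough coefficients and whole intervals of ill-posed frequencies are allowed. The spectral density at angular momentum $l$ is at most $e^{Cl^2}$, while the weight of that angular momentum decays faster than any power of $l$. This is just enough to apply the Carleson--Hunt theorem.

We then fix a frequency. Theorem \ref{T:crit} gives convergence whenever the local blow-up exponents of the resolvent, on the source and on the test function, add up to less than one. In particular, a power decay of the dissipation in the lossy problem implies the limiting amplitude principle for the lossless one (Corollary \ref{C:transfer}).

Finally we treat the spherical superlens, for which the absorption spaces are described by analytic continuation. Theorem \ref{T:lens} shows that the field converges to the field of the magnified object. It also shows that the principle fails for sources inside a critical radius, so the null set in Theorem \ref{T:ae} cannot be dispensed with.

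\subsection{Multipole decomposition associated with the model}

We collect some facts on the free equation. Scalar products are antilinear on the left, and $B_R$ is the open ball of radius $R$ centered at $0$. With $\operatorname{div}$ acting on $E$ and on $H$, we have
$$R_0(z):=(A_0-z)^{-1}=(A_0+z+z^{-1}\nabla\operatorname{div})(-\Delta-z^2)^{-1}.$$
Therefore $R_0(z):L^2_{\rm comp}\to L^2_{\rm loc}$ extends analytically from each half-plane across $\R\setminus\{0\}$. On divergence-free fields $A_0^2=-\Delta$.

By \eqref{BB}, $Aw=A_0w$ in $\Omega$ for all $w\in D(A)$. Moreover, elements of $D(A_0)$ vanishing near $K$ belong to $D(A)$. If $\chi\in C_0^\infty(\R^3)$ equals $1$ near $K$, we let it act as $1$ on $\cH_0$. Then $A\chi w=\chi Aw+[A_0,\chi]w$ for $w\in D(A)$, and $[A_0,\chi]$ is a bounded multiplication operator.

Rotations act on fields and commute with $A_0$. Let $P_l$ be the projection onto total angular momentum $l\geq0$. The Cartesian components of a field in $\Ran P_l$ involve only spherical harmonics of degrees $l-1$, $l$ and $l+1$. Given $z\ne0$, a spherical Bessel function $\varphi$ of order $l\geq1$ and a spherical harmonic $Y$ of degree $l$, set
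$$M_Y:=\frac{\curl\big(x\,\varphi(z|x|)Y(x/|x|)\big)}{\sqrt{l(l+1)}},\qquad N_Y:=z^{-1}\curl M_Y .$$
The field $u=(M_Y+N_{Y'},-i(N_Y+M_{Y'}))$ solves $(A_0-z)u=0$. We call it a \emph{regular}, \emph{outgoing} or \emph{incoming multipole of order $l$} according as $\varphi=j_l$, $h_l^{(1)}$ or $h_l^{(2)}$. In a spherical shell, any solution lying in $\Ran P_l$ is the sum of a regular and an outgoing multipole, and it vanishes if $l=0$ (see \cite[Chap.~6]{CK}). With $w=zr$, we have
\begin{equation}\label{sph}
\begin{aligned}
{[u]}_r^2&:=\int_{\mathbb S^2}|u(r\vartheta)|^2\rd\vartheta\\
&=(\|Y\|^2+\|Y'\|^2)\Big(|\varphi(w)|^2+\frac{l(l+1)|\varphi(w)|^2+|(w\varphi)'(w)|^2}{|w|^2}\Big).
\end{aligned}
\end{equation}

\begin{lemma}\label{L:mult}
{\rm(a)} Let $I\subset\R\setminus\{0\}$ be compact and $0<a<b$. There is $C>0$ such that, for $z=\lambda+i\delta$ with $\lambda\in I$ and $0<\delta\le1$, every outgoing multipole $v$ of order $l$ obeys
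$$\|v\|_{L^2(a<|x|<b)}^2\le e^{Cl^2}\,\delta\,\|v\|^2_{L^2(|x|>a)} .$$

{\rm(b)} Let $z=\omega>0$, and let $r,r'$ range over a compact subset of $(0,\infty)$. Uniformly in $l$, regular multipoles obey $[u]_r\asymp(r/r')^l[u]_{r'}$ and $\|u\|_{L^2(B_r)}\lesssim[u]_r$. Outgoing and incoming multipoles obey $[u]_r\asymp(r'/r)^l[u]_{r'}$.

{\rm(c)} Let $\omega>0$ and let $f\in L^2$ be compactly supported in $\{|x|>r\}$. Then $R_0(\omega+i0)f=\sum_{l\ge1}w_l$ near $\overline{B_r}$, where $w_l$ is regular of order $l$, and
$$[w_l]_r\asymp l\,\sup\{|\langle o,f\rangle|:\ o\text{ incoming of order }l,\ [o]_r=1\}.$$
\end{lemma}

\begin{proof}
(a) We have $h_l^{(1)}(w)=(-i)^{l+1}w^{-1}e^{iw}\sum_{k=0}^l c_{l,k}(i/2w)^k$, where
$$c_{l,k}=\frac{(l+k)!}{k!\,(l-k)!}\le\frac{(l(l+1))^k}{k!}.$$
So the last factor in \eqref{sph} is at most $e^{Cl^2}$ for $a<r<b$. It is at least $e^{-2\delta r}/(4|z|^2r^2)$ as soon as $|z|r\ge2l(l+1)$. Since $\delta\int_{r_0}^\infty e^{-2\delta r}\rd r\ge e^{-2r_0}/2$, the claim follows.

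(b) The last factor in \eqref{sph} does not vanish for $r>0$. As $l\to\infty$ we have $j_l(w)\sim w^l/(2l+1)!!$ and $h_l^{(1)}(w)\sim-i(2l-1)!!\,w^{-l-1}$, uniformly for bounded $w$. These relations may be differentiated, and they give (b).

(c) By the vector addition theorem \cite[Chap.~6]{CK}, the coefficients of $w_l$ in an orthonormal basis of pairs $(Y,Y')$ are $i\omega^2\langle o,f\rangle$, with $o$ the corresponding incoming multipoles. By the above asymptotics, the product of the last factors in \eqref{sph} for $j_l$ and $h_l^{(2)}$ is comparable to $l^2$.
\end{proof}

\section{Limiting amplitude principle}

Throughout this section $A$ satisfies \eqref{BB}. If $\mu_{g,f}$ denotes the spectral measure of the pair $(g,f)$, then
\begin{equation}\label{Dir}
\langle g,\Phi_\omega(t)f\rangle=\int_\R\frac{1-e^{-it(\lambda-\omega)}}{\lambda-\omega}\,\rd\mu_{g,f}(\lambda).
\end{equation}

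\subsection{Oscillatory Cauchy integrals}

We write $C_th(\omega)$ for the integral in \eqref{Dir} when the measure is $h(\lambda)\rd\lambda$, and we set $C_*h:=\sup_{t\ge0}|C_th|$. We have $C_th(\omega)=i\int_0^te^{i\omega s}\hat h(s)\rd s$ with $\hat h(s)=\int e^{-i\lambda s}h(\lambda)\rd\lambda$, so $C_th$ is a partial Fourier integral. By Kolmogorov's example, the integrability of $h$ does not suffice for its convergence almost everywhere.

We use the Carleson--Hunt theorem \cite{Ca,Hu,Gr} in the following form. There is an absolute constant $c_0$ such that, for $1<p\le2$ and compactly supported $h\in L^p(\R)$, $C_th$ converges almost everywhere as $t\to\infty$, and
\begin{equation}\label{CH}
\|C_*h\|_{L^p}\le c_0(p-1)^{-c_0}\|h\|_{L^p}.
\end{equation}
The next lemma is an instance of Yano's extrapolation argument. For a Borel set $S$ of Lebesgue measure $|S|$ we put $\Lambda(S):=\log(e+|S|^{-1})$.

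\begin{lemma}\label{L:yano}
Let $I$ be a compact interval. Let $H\geq0$ be supported in $I$ and satisfy $\int_SH\le C_k\Lambda(S)^{-k}$ for all $k$ and all Borel sets $S\subset I$. If $|h|\le H$, then $C_th$ converges almost everywhere, and $\|C_*h\|_{L^1(I)}$ is bounded by a constant depending only on $H$ and $I$.
\end{lemma}

\begin{proof}
Let $E_0:=\{H<e\}$ and $E_j:=\{e^j\le H<e^{j+1}\}$ for $j\ge1$, and put $h_j:=\one_{E_j}h$. For $j\geq1$ we have $|E_j|\lesssim e^{-j}$, hence $\int_{E_j}H\lesssim j^{-k}$. With $p=1+1/j$ this gives
$$\|h_j\|_{L^p}^p\le e^{(j+1)/j}\int_{E_j}H\lesssim j^{-k}.$$
By \eqref{CH}, $\|C_*h_j\|_{L^1(I)}\lesssim j^{c_0-k/2}$, which is summable for large $k$. Thus $\sum_{j\ge0}C_*h_j\in L^1(I)$. Each $C_th_j$ converges almost everywhere, and we conclude by dominated convergence in $j$.
\end{proof}

\subsection{Limiting amplitude principle at almost every frequency}

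The main step is a bound on the spectral measure, as seen from the vacuum.

\begin{proposition}\label{P:meas}
Let $I\subset\R\setminus\{0\}$ be a compact interval and let $G\Subset\Omega$ be open. For every $k$ there is $C_k$ such that, for all Borel sets $S\subset I$,
$$\nu_G(S):=\|\one_G\one_S(A)\|_{\rm HS}^2\le C_k\Lambda(S)^{-k}.$$
\end{proposition}

\begin{proof}
If $w\in\Ran\one_I(A)$ then $w\in\Ran A$. So $w$ is divergence free in $\Omega$, and $(-\Delta)^nw=A^{2n}w$ there. By elliptic regularity, $\one_I(A)$ maps $\cH$ continuously into $C^\infty(\Omega)$. In particular $\nu_G$ is a finite measure on $I$.

\emph{Step 1: a single angular momentum.} Choose $a<b$ with $K\subset B_a$, and put $\Theta:=\{a<|x|<b\}$. Let $f\in\Ran P_l$ be supported in $\Theta$, with $\|f\|\le1$. Take $z=\lambda+i\delta$, with $0<\delta\leq1$ and $\lambda$ in a compact neighborhood of $I$ avoiding $0$. Set $u:=R(z)f$ and $F:=\langle f,u\rangle$.

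In $\{|x|>a\}$ we have $P_lu=R_0(z)f+v$, where $v$ is a square integrable solution of $(A_0-z)v=0$. Hence $v$ is an outgoing multipole of order $l$, or zero. Now $\delta\|u\|^2=\Im F$, and $\delta\|R_0(z)f\|^2\le|\langle f,R_0(z)f\rangle|\le C$. It follows that $\delta\|v\|^2_{L^2(|x|>a)}\le2|F|+2C$. By Lemma \ref{L:mult}(a),
$$|F|\le C+\|v\|_{L^2(\Theta)}\le C+e^{Cl^2}(2|F|+2C)^{1/2}.$$
So $|F|\le e^{C(1+l^2)}$ with a new constant, uniformly in $z$. Stone's formula yields
\begin{equation}\label{mode}
\|\one_S(A)f\|^2\le e^{C(1+l^2)}|S| .
\end{equation}

\emph{Step 2: a shell.} Let $\chi\in C_0^\infty(\Theta;[0,1])$ be radial and equal to $1$ on a smaller shell $G_0$. Let $(e_j)$ be an orthonormal basis of $L^2(\Theta;\C^6)$ made of eigenfunctions of the componentwise Dirichlet Laplacian, with eigenvalues $\kappa_j\asymp j^{2/3}$. We may assume $e_j\in\Ran P_{l_j}$. Then $\kappa_j\ge l_j(l_j-1)/b^2$, so $1+l_j^2\lesssim\kappa_j$.

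The operator $\Delta^n\chi\one_I(A)$ is bounded, and $\chi\one_I(A)$ takes its values in $C_0^\infty(\Theta)$. Hence $\|\one_S(A)\chi e_j\|\le C_n\kappa_j^{-n}$. Together with \eqref{mode}, this gives
$$\nu_{G_0}(S)\le\sum_j\|\one_S(A)\chi e_j\|^2\le\sum_j\min\big(e^{C\kappa_j}|S|,\ C_n^2\kappa_j^{-2n}\big).$$
Write $\Lambda=\Lambda(S)$. The terms with $C\kappa_j\le\Lambda/2$ contribute $O(\Lambda^{3/2}e^{-\Lambda/2})$, and the others contribute $O(\Lambda^{3/2-2n})$. This proves the claim for $G_0$.

\emph{Step 3: the general case.} Pick a connected open set $G_1$ with $G\cup G_0\Subset G_1\Subset\Omega$. By propagation of smallness \cite[Section 5]{ARRV}, there are $C$ and $\beta\in(0,1)$ such that
\begin{equation}\label{three}
\|\psi\|_{L^2(G)}\le C\|\psi\|_{L^2(G_0)}^{\beta}\|\psi\|_{L^2(G_1)}^{1-\beta}
\end{equation}
whenever $(\Delta+\lambda^2)\psi=0$ in $G_1$ and $\lambda\in I$.

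The measure $S\mapsto\one_{G_1}\one_S(A)\one_{G_1}$ takes its values in the non-negative trace class operators on $L^2(G_1)$. It therefore has a density $T(\lambda)\geq0$, of trace one, with respect to $\nu_{G_1}$. By \eqref{BB} and separability, for $\nu_{G_1}$-almost every $\lambda$ we have $T(\lambda)(A_0-\lambda)g=0$ for all $g\in C_0^\infty(G_1)$. Consequently $T(\lambda)=\sum_j|\psi_j\rangle\langle\psi_j|$ with $(A_0-\lambda)\psi_j=0$ in $G_1$. Each $\psi_j$ obeys \eqref{three}. H\"older's inequality in $j$ and $\lambda$ gives $\nu_G(S)\le C\nu_{G_0}(S)^\beta\nu_{G_1}(I)^{1-\beta}$, and Step 2 ends the proof.
\end{proof}

In particular, the spectral measure of any $f\in L^2(\Omega)$ is absolutely continuous on $\R\setminus\{0\}$. If $f\in\cS(\Omega)$ then $f\in\Ran A$, so there is no atom at $0$ either. By the Riemann--Lebesgue lemma,
\begin{equation}\label{RL}
\lim_{t\to\pm\infty}\langle f,e^{-itA}w\rangle=0,\qquad f\in\cS(\Omega),\ w\in\cH .
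\end{equation}
This allows us to pass from weak to smooth convergence.

\begin{lemma}\label{L:up}
Let $f\in\cS(\Omega)$, let $\omega\ne0$ and let $O\subset\Omega$ be open. If $\langle g,\Phi(t)f\rangle$ converges as $t\to+\infty$ for every $g\in\cS(O)$, then the limiting amplitude principle holds in $O$.
\end{lemma}

\begin{proof}
The field $V(t):=e^{-it(A-\omega)}f$ is divergence free in $\Omega$, and $\|A^nV(t)\|=\|A_0^nf\|$. So $V(t)$ is bounded in $C^\infty(\Omega)$. It tends weakly to $0$ by \eqref{RL}. In $\Omega$ we have
\begin{equation}\label{eqPhi}
(A_0-\omega)\Phi(t)f=f-V(t).
\end{equation}
By assumption $A_0\Phi(t)f$ converges in $\mathcal D'(O)$, hence so does $\Phi(t)f$. By the Banach--Steinhaus theorem, on each relatively compact subset of $O$ the family $\Phi(t)f$ is bounded in some $H^{-N}$. As $\Phi(t)f$ is divergence free, \eqref{eqPhi} shows that $(\Delta+\omega^2)\Phi(t)f$ is bounded in $C^\infty(\Omega)$. Thus $\Phi(t)f$ is bounded in $C^\infty(O)$, and it converges there by compactness.
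\end{proof}

\begin{theorem}\label{T:ae}
Assume \eqref{BB}. There is a set $\mathcal N\subset\R$ of Lebesgue measure zero, depending only on $A$, such that the limiting amplitude principle holds in $\Omega$ for all $\omega\notin\mathcal N$ and all $f\in\cS(\Omega)$.
\end{theorem}

\begin{proof}
Let $I_0$ be a compact interval in the interior of a compact interval $I\subset\R\setminus\{0\}$. Let $G\Subset\Omega$ be open, and let $H$ be the density of $\nu_G$ on $I$. For $f,g\in\cS(G)$, the measure $\mu_{g,f}$ is absolutely continuous, and on $I$ its density is bounded by $\|f\|\|g\|H$.

For $\omega\in I_0$, the contribution of $\R\setminus I$ to \eqref{Dir} is $O(\|f\|\|g\|)$, and it converges by the Riemann--Lebesgue lemma. Lemma \ref{L:yano} applies to the contribution of $I$, thanks to Proposition \ref{P:meas}. Hence $\langle g,\Phi_\omega(t)f\rangle$ converges for almost every $\omega\in I_0$, and
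\begin{equation}\label{max}
\int_{I_0}\sup_{t\ge0}|\langle g,\Phi_\omega(t)f\rangle|\,\rd\omega\le C\|f\|\|g\| .
\end{equation}

It remains to make the null set independent of $f$ and $g$. Let $\chi\in C_0^\infty(G)$. Put $g_\xi:=A_0(\chi e^{i\xi\cdot x}\mathbf e)$, where $\xi$ runs through the dual lattice of a cube containing $G$, and $\mathbf e$ (omitted from the notation) through a basis of $\C^6$. Then $\|g_\xi\|\lesssim\langle\xi\rangle$. By \eqref{max}, for almost every $\omega\in I_0$ all the functions $\langle g_\xi,\Phi_\omega(t)g_\eta\rangle$ converge, and
$$\sum_{\xi,\eta}\langle\xi\rangle^{-5}\langle\eta\rangle^{-5}\sup_{t\geq0}|\langle g_\xi,\Phi_\omega(t)g_\eta\rangle|<\infty .$$
If $\chi=1$ on an open set $O$, every element of $\cS(O)$ is a series in the $g_\xi$ with rapidly decreasing coefficients. So $\langle g,\Phi_\omega(t)f\rangle$ converges for these $\omega$ and all $f,g\in\cS(O)$. We exhaust $\Omega$ and $\R\setminus\{0\}$ by countably many sets $O$ and $I_0$, and we apply Lemma \ref{L:up}.
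\end{proof}

\subsection{Limiting amplitude principle at a critical frequency}

We now fix $\omega\neq0$, possibly in $\mathcal N$. For $K\subset B_R$, we denote by $\|w\|_R$ the norm of the component of $w$ in $\cH_0\oplus L^2(\Omega\cap B_R)$. We say that $w$ is supported in $B_R$ if it vanishes for $|x|>R$.

\medskip\noindent$\bullet$ \emph{Sources having an outgoing solution.}
Let $f\in\cH$ be supported in $B_R$. We call $v$ an \emph{outgoing solution with source $f$} if the following conditions hold:
\begin{itemize}
\item $\|v\|_{R'}<\infty$ for all $R'$;
\item $\chi v\in D(A)$ and $(A-\omega)\chi v=\chi f+[A_0,\chi]v$, for every $\chi\in C_0^\infty(\R^3)$ equal to $1$ near $K$;
\item outside some ball, $v=R_0(\omega+i0)h$ with $h\in L^2$ compactly supported.
\end{itemize}
Incoming solutions are defined with $R_0(\omega-i0)$. The proof below relies on the Huygens principle, in the manner of \cite{LP}.

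\begin{proposition}\label{P:exact}
Let $v$ be an outgoing solution whose source $f$ is supported in $B_R$. Then for every $R'\geq R$,
$$\sup_{t\ge0}\|\Phi(t)f\|_{R'}\le C\|v\|_{R+2},$$
where $C$ is independent of $f$ and $v$. Moreover $\langle g,\Phi(t)f\rangle\to\langle g,v\rangle$ as $t\to+\infty$, for all $g\in\cS(\Omega)$. The same holds for incoming solutions, with $t\le0$ and $t\to-\infty$.
\end{proposition}

\begin{proof}
Take $\chi\in C_0^\infty(B_{R+1})$ equal to $1$ near $\overline{B_R}$, and set
$$v^\sharp:=\omega^{-1}A_0\big((1-\chi)v\big),\qquad v^\flat:=v-v^\sharp,\qquad f^\sharp:=(A_0-\omega)v^\sharp .$$
For $|x|>R$ the field $v$ is smooth and solves $A_0v=\omega v$. Hence $v^\sharp=0$ in $B_R$, and $v^\sharp=v$ outside $B_{R+1}$. The field $f^\sharp=-\omega^{-1}A_0([A_0,\chi]v)$ is smooth, divergence free and supported in $\{R<|x|<R+1\}$. We have
$$v^\sharp=R_0(\omega+i0)f^\sharp,\qquad v^\flat\in D(A),\qquad f=(A-\omega)v^\flat+f^\sharp .$$
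Interior estimates give $\|v^\flat\|+\|f^\sharp\|\lesssim\|v\|_{R+2}$.

Put $W(t):=i\int_0^te^{-is(A_0-\omega)}f^\sharp\,\rd s$. The field $e^{-isA_0}f^\sharp$ solves the wave equation with Cauchy data supported in $B_{R+1}$. So it vanishes in $B_{R'}$ for $s\ge T(R'):=R'+R+1$. Thus $\|W(t)\|_{L^2(B_{R'})}\le T(R')\|f^\sharp\|$ for all $t\ge0$. By the free version of \eqref{Abel}, $W(t)=v^\sharp$ in $B_{R'}$ for $t\ge T(R')$.

Let $\chi_0\in C_0^\infty(B_R)$ equal $1$ near $K$. The difference $Z(t):=\Phi(t)f^\sharp-(1-\chi_0)W(t)$ solves
$$i\partial_tZ=(A-\omega)Z-[A_0,\chi_0]W(t),\qquad Z(0)=0 .$$
The forcing term vanishes for $t\ge T(R)$, because $v^\sharp=0$ in $B_R$. Hence $\sup_{t\geq0}\|Z(t)\|\lesssim\|f^\sharp\|$, and there is $y\in\cH$ such that $Z(t)=e^{-it(A-\omega)}y$ for $t\ge T(R)$. Both claims now follow from \eqref{RL} and the identity
$$\Phi(t)f=\big(1-e^{-it(A-\omega)}\big)v^\flat+(1-\chi_0)W(t)+Z(t).$$
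The incoming case is obtained by reversing time.
\end{proof}

By Lemma \ref{L:up}, the principle therefore holds in $\Omega$ whenever the time-harmonic problem has an outgoing solution of locally finite energy. At a critical frequency there may be no such solution. We then approximate $f$ by sources which have one.

\medskip\noindent$\bullet$ \emph{Absorption spaces.}
For $\theta\in(0,1]$, let $\cX^\pm_\theta$ be the space of $f\in\cH$ with bounded support such that
$$\|R(\omega\pm i\delta)f\|_R=O(\delta^{\theta-1})\quad\text{as }\delta\downarrow0,\text{ for every }R .$$

\begin{lemma}\label{L:X}
For $f\in\cH$ with bounded support, the following are equivalent.

{\rm(i)} $f\in\cX^+_\theta$.

{\rm(ii)} $\|\Phi(t)f\|_R=O(t^{1-\theta})$ as $t\to+\infty$, for every $R$.

{\rm(iii)} There are $R$ and $C$ such that, for each $\delta\in(0,1]$, there is an outgoing solution $v_\delta$ whose source $f_\delta$ is supported in $B_R$, with
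\begin{equation}\label{approx}
\|f-f_\delta\|\le C\delta^\theta,\qquad\|v_\delta\|_{R+2}\le C\delta^{\theta-1}.
\end{equation}
The same holds for $\cX^-_\theta$, with negative times and incoming solutions.
\end{lemma}

\begin{proof}
Assume (iii). Proposition \ref{P:exact} gives $\|\Phi(t)f\|_{R'}\le t\|f-f_\delta\|+C\|v_\delta\|_{R+2}$, and the choice $\delta=1/t$ yields (ii). Next, (ii) implies (i) by \eqref{Abel}.

Assume (i), with $f$ supported in $B_R$, and take $\chi$ and $\chi_0$ as in the preceding proof. Put $u:=R(\omega+i\delta)f$ and $h:=-[A_0,\chi]u$. Then $R_0(\omega+i\delta)h=(1-\chi)u$, which vanishes in $B_R$. Hence $v_\delta:=\chi u+(1-\chi_0)R_0(\omega+i0)h$ is an outgoing solution, with source
$$f_\delta=f+i\delta\chi u-[A_0,\chi_0]\big(R_0(\omega+i0)-R_0(\omega+i\delta)\big)h .$$
We have $\|f-f_\delta\|\lesssim\delta\|u\|_{R+1}$ and $\|v_\delta\|_{R+3}\lesssim\|u\|_{R+1}$. This is (iii), with $R+1$ in place of $R$.
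\end{proof}

\noindent$\bullet$ \emph{Convergence at $\omega$.}
We pair two absorption spaces through the dyadic decomposition familiar from real interpolation.

\begin{theorem}\label{T:crit}
Let $f\in\cX^+_\theta$ and $g\in\cX^-_{\theta'}\cap\cS(\Omega)$, with $\theta+\theta'>1$. Then for any family $v_\delta$ as in \eqref{approx}, the two limits below exist and are equal:
$$\lim_{t\to+\infty}\langle g,\Phi(t)f\rangle=\lim_{\delta\downarrow0}\langle g,v_\delta\rangle .$$
\end{theorem}

\begin{proof}
Let $g_\delta$ approximate $g$ as in Lemma \ref{L:X}. Put $G_0:=g_1$, and $G_k:=g_{2^{-k}}-g_{2^{1-k}}$ for $k\geq1$, so that $g=\sum_kG_k$. Similarly put $F_\delta:=f_{\delta/2}-f_\delta$. Choose $R$ such that all these vectors are supported in $B_R$. By \eqref{approx} and Proposition \ref{P:exact}, uniformly in $t\ge0$,
\begin{align*}
\|F_\delta\|&\lesssim\delta^\theta,&\|\Phi(t)F_\delta\|_R&\lesssim\delta^{\theta-1},\\
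\|G_k\|&\lesssim2^{-k\theta'},&\|\Phi(-t)G_k\|_R&\lesssim2^{k(1-\theta')}.
\end{align*}
Pick $a$ with $1-\theta'<a<\theta$. Since $\Phi(t)^*=\Phi(-t)$, we may let $\Phi$ act on either side, and we get
$$|\langle G_k,\Phi(t)F_\delta\rangle|\lesssim\delta^\theta2^{-k\theta'}\min(\delta^{-1},2^k)\le\delta^{\theta-a}\,2^{-k(\theta'+a-1)} .$$
We sum over $k$, and then use $f-f_\delta=\sum_{j\ge0}F_{2^{-j}\delta}$. This yields
$$\sup_{t\ge0}|\langle g,\Phi(t)(f-f_\delta)\rangle|\lesssim\delta^{\theta-a}.$$
For fixed $\delta$, we have $\langle g,\Phi(t)f_\delta\rangle\to\langle g,v_\delta\rangle$ by Proposition \ref{P:exact}. The result follows.
\end{proof}

Let us specialize to a Drude medium whose matrices $m_\infty$ and $q$ are real, symmetric and block diagonal with respect to $(E,H)$. Then $A$ commutes with the time reversal $J(E,H):=(\overline E,-\overline H)$, applied to both $u$ and $p$. Hence $\cX^-_\theta=J\cX^+_\theta$, while $J\cS(O)=\cS(O)$. Furthermore, if $u\in L^2_{\rm loc}$ is outgoing and solves $(A_0-\omega m(\omega))u=F$, then $(u,u/\omega)$ is an outgoing solution in the above sense, with source $(m_\infty^{-1}F,0)$. The local norms of $u$ and $(u,u/\omega)$ are comparable, and we identify them from now on.

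\begin{corollary}\label{C:transfer}
Consider such a Drude medium, a measurable set $D\subset K$ and an open set $O\subset\Omega$. Suppose that for each $f\in\cS(O)$ the lossy equation
$$\big(A_0-\omega(m(\omega)+i\delta\one_D)\big)u_\delta=f,\qquad0<\delta\le1,$$
has outgoing solutions with $\delta\|u_\delta\|^2_{L^2(B_R)}=O(\delta^\gamma)$, for some $\gamma\in(0,1]$ and all $R$. Then the limiting amplitude principle holds in $O$ for all $f\in\cS(O)$, and the limit is $\lim_{\delta\downarrow0}u_\delta$.
\end{corollary}

\begin{proof}
The family $u_\delta$ satisfies \eqref{approx} with $\theta=(1+\gamma)/2>1/2$. By time reversal, each $g\in\cS(O)$ lies in some $\cX^-_{\theta'}$ with $\theta'>1/2$. We apply Theorem \ref{T:crit} and Lemma \ref{L:up}, and we identify the limit by means of \eqref{eqPhi}.
\end{proof}

\section{Analytic and geometric properties of the absorption spaces of a superlens}

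We consider the spherical lens of \cite{RP,NgL}, realized by a lossless Drude law. Fix $\omega>0$ and $0<r_1<r_2$, and set
$$\kappa:=r_2/r_1,\qquad r_3:=\kappa r_2,\qquad r_\theta^*:=r_2^{1-\theta}r_3^{\theta}.$$
Let $b$ be a real, symmetric, block diagonal, bounded and uniformly positive matrix function, equal to $1$ outside $B_{r_2}$. It describes the magnified object. We assume that its scattering problem is well posed: for each compactly supported $h\in L^2$, the equation $(A_0-\omega b)\hat u=h$ has a unique outgoing solution $\hat u=\hat Rh$, and $\hat R:L^2_{\rm comp}\to L^2_{\rm loc}$ is continuous. This is classical if $b$ is $C^2$ on $\overline{B_{r_2}}$, see \cite{Le}.

The actual medium occupies $K=\overline{B_{r_2}}$ and is given by
\begin{equation}\label{lens}
m(z,x):=\begin{cases}\kappa^2\,b(\kappa^2x),&|x|<r_1,\\[1mm] 1-\dfrac{\omega^2}{z^2}\Big(1+\dfrac{r_2^2}{|x|^2}\Big),&r_1<|x|<r_2,\\[1mm] 1,&|x|>r_2 .\end{cases}
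\end{equation}
The object thus lies in the ball of radius $r_2/\kappa^2$. At the working frequency, $m(\omega,x)=-r_2^2/|x|^2$ in the shell $r_1<|x|<r_2$.

For a diffeomorphism $T$, put $T^*u:=(\nabla T^{\top}E\circ T,\ \nabla T^{\top}H\circ T)$. Then
\begin{equation}\label{pull}
A_0T^*u=\det(\nabla T)\,(\nabla T)^{-1}(A_0u)\circ T,
\end{equation}
where the matrix acts on each of the two components. We use the dilation $\mathcal D x:=\kappa^2x$, which maps $B_{r_1}$ onto $B_{r_3}$, and the inversion $\mathcal Ix:=r_2^2x/|x|^2$, which maps the shell onto $\{r_2<|x|<r_3\}$. Both maps are conformal, and $\mathcal I$ reverses the orientation. By \eqref{pull}, they transform solutions of $(A_0-\omega b)u=0$ into solutions of $(A_0-\omega m(\omega))u=0$, in the core and in the shell respectively. Moreover $\mathcal I=\mathcal D$ on $|x|=r_1$, and $\mathcal I$ is the identity on $|x|=r_2$. So the tangential traces of the pulled-back fields match on both spheres. This is the reflection argument of \cite{NgL}.

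\subsection{Analyticity}

For $f\in\cS(\Omega)$, let $u^0:=R_0(\omega+i0)f$ be the field of $f$ in vacuum. Let $\varrho(f)\in(r_2,\infty]$ be the radius of the largest ball centered at $0$ to which $u^0|_{B_{r_2}}$ extends as a solution of $(A_0-\omega)u=0$. Clearly $\varrho(f)\ge\operatorname{dist}(0,\supp f)$. In the notation of Lemma \ref{L:mult}(c), part (b) of that lemma gives
\begin{equation}\label{Had}
\limsup_{l\to\infty}\,[w_l]_{r_2}^{1/l}=r_2/\varrho(f).
\end{equation}
The next result relates the absorption spaces to the decay of these coefficients. Its second part uses approximate plasmon waves as test functions, as in \cite{KLSW}.

\begin{proposition}\label{P:anal}
Let $f\in\cS(\Omega)$ and $\theta\in(0,1)$.

{\rm(a)} If $\varrho(f)>r_\theta^*$, then $f\in\cX^+_\theta$. Moreover, for any $s'>r_2$, the family in \eqref{approx} can be chosen so that $v_\delta\to\hat Rf$ in $L^2_{\rm loc}(|x|\geq s')$.

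{\rm(b)} Let $R\geq r_3+1$ be such that $\supp f\subset B_{R-1}$. If $\|R(\omega+i\delta)f\|_R=O(\delta^{\theta-1})$, then $\varrho(f)\ge r_\theta^*$.
\end{proposition}

\begin{proof}
(a) Pick $s$ with $r_\theta^*<s<\min(\varrho(f),r_3)$. Then pick $r>r_2$ so close to $r_2$ that
$$r<\min\big(s,s',\operatorname{dist}(0,\supp f)\big),\qquad r^{1-\theta}r_3^\theta\le s .$$
Given $\delta\in(0,1]$, let $L$ be the least integer with $(r/r_3)^L\le\delta$, and put $w^L:=\sum_{l\le L}w_l$. By \eqref{Had} and Lemma \ref{L:mult}(b),
\begin{equation}\label{trunc}
\|u^0-w^L\|_{L^2(B_r)}\lesssim(r/s)^L\le\delta^\theta,\qquad\|w^L\|_{L^2(B_{r_3})}\lesssim(r_3/s)^L\lesssim\delta^{\theta-1}.
\end{equation}
Let $\sigma^L:=\hat R\big(\omega(b-1)w^L\big)$, so that $\hat w:=w^L+\sigma^L$ solves $(A_0-\omega b)\hat w=0$ in $\R^3$. The first bound in \eqref{trunc} shows that $\sigma^L$ converges in $L^2_{\rm loc}$ to $\hat R(\omega(b-1)u^0)=\hat Rf-u^0$.

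Take $\chi_0\in C_0^\infty(B_r)$ equal to $1$ near $K$, and define
$$v_\delta:=\begin{cases}\mathcal D^*\hat w,&|x|<r_1,\\ \mathcal I^*\hat w,&r_1<|x|<r_2,\\ u^0+\sigma^L-\chi_0(u^0-w^L),&|x|>r_2 .\end{cases}$$
The last expression equals $\hat w$ near $|x|=r_2$, so the tangential traces of $v_\delta$ are continuous. Hence $v_\delta$ is an outgoing solution, with source $f_\delta=f-[A_0,\chi_0](u^0-w^L)$. Now \eqref{approx} follows from \eqref{trunc}. For $|x|\ge s'$ we have $v_\delta=u^0+\sigma^L$, which tends to $\hat Rf$.

(b) Fix $r\in(r_2,r_3)$. Take $\chi_1\in C_0^\infty(B_R)$ equal to $1$ on $B_{R-1}$, and $\chi_2\in C_0^\infty(B_{r_3})$ equal to $1$ on $B_r$. Let $o$ be an incoming multipole of order $l$ with $[o]_{r_2}=1$. Define $\psi$ as $\chi_1o$ in $\Omega$, as $\mathcal I^*(\chi_2o)$ in the shell, and as $0$ in the core.

The tangential traces of $\psi$ are continuous, so $\psi\in D(A)$. The field $(A-\omega)\psi$ comes only from the derivatives of the cut-offs, which are supported in $\{|x|\geq r\}$. By Lemma \ref{L:mult}(b),
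$$\|\psi\|\lesssim1,\qquad\|(A-\omega)\psi\|\lesssim(r_2/r)^l .$$
Choosing $\delta=(r_2/r)^l$, we obtain
$$|\langle o,f\rangle|=|\langle(A-\omega+i\delta)\psi,R(\omega+i\delta)f\rangle|\lesssim\delta\,\|R(\omega+i\delta)f\|_R\lesssim(r_2/r)^{\theta l}.$$
Lemma \ref{L:mult}(c) and \eqref{Had} then give $r_2/\varrho(f)\le(r_2/r)^\theta$. It remains to let $r$ tend to $r_3$.
\end{proof}

\subsection{Geometric localization of the resonance}

We can now describe the behavior of the lens at its working frequency.

\begin{theorem}\label{T:lens}
Let the medium be given by \eqref{lens}. Let $f\in\cS(\Omega)$ be switched on at the frequency $\omega$, and put $\varrho:=\varrho(f)$.

{\rm(i)} As $t\to+\infty$, the field converges to that of the magnified object:
$$e^{i\omega t}U(t)\longrightarrow\hat Rf\quad\text{in }C^\infty(O),\qquad O:=\big\{|x|>\max(r_2,\,r_2r_3/\varrho)\big\}.$$

{\rm(ii)} If $\varrho<r_3$, then for all large $R$,
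$$\limsup_{t\to+\infty}\frac{\log\|U(t)\|_R}{\log t}=\frac{\log(r_3/\varrho)}{\log(r_3/r_2)} .$$

{\rm(iii)} If $\varrho<\sqrt{r_2r_3}$, then $\langle f,U(t)\rangle$ is unbounded. In particular, the limiting amplitude principle fails in every neighborhood of $\supp f$.
\end{theorem}

\begin{proof}
Put $\alpha(s):=\log(s/r_2)/\log(r_3/r_2)$, so that $s>r^*_\theta$ if and only if $\theta<\alpha(s)$.

(i) Let $g\in\cS(O)$ and $s':=\operatorname{dist}(0,\supp g)$. Both $\alpha(\varrho)$ and $\alpha(s')$ are positive. Their sum exceeds $1$, because $\varrho s'>r_2r_3$. So we can find $\theta,\theta'\in(0,1)$ with $\theta<\alpha(\varrho)$, $\theta'<\alpha(s')$ and $\theta+\theta'>1$. Since $\varrho(Jg)\ge s'$, Proposition \ref{P:anal}(a) gives $f\in\cX^+_\theta$ and $g\in J\cX^+_{\theta'}=\cX^-_{\theta'}$. By Theorem \ref{T:crit}, $\langle g,\Phi(t)f\rangle\to\langle g,\hat Rf\rangle$.

By Lemma \ref{L:up}, $\Phi(t)f$ has a limit $u$ in $C^\infty(O)$, and we have just shown that $A_0(u-\hat Rf)=0$ in $O$. By \eqref{eqPhi} we also have $(A_0-\omega)(u-\hat Rf)=0$ in $O$. Hence $u=\hat Rf$.

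(ii) For $0<\theta<\alpha(\varrho)$, Proposition \ref{P:anal}(a) and Lemma \ref{L:X} give $\|U(t)\|_R=O(t^{1-\theta})$. Suppose that this bound held for some $\theta\in(\alpha(\varrho),1)$ and some $R$ as in Proposition \ref{P:anal}(b). By \eqref{Abel} we would get $\varrho\ge r_\theta^*$, which is false. So the upper limit equals $1-\alpha(\varrho)$.

(iii) Suppose that $\langle f,U(t)\rangle$ is bounded. By \eqref{Abel}, so is
$$\Im\langle f,R(\omega+i\delta)f\rangle=\delta\|R(\omega+i\delta)f\|^2 .$$
Proposition \ref{P:anal}(b) with $\theta=1/2$ then gives $\varrho\ge\sqrt{r_2r_3}$.
\end{proof}

\begin{remark}
The radius $r_*:=\sqrt{r_2r_3}$ is critical in the following sense. If $f$ is supported in $\{|x|>r_*\}$, then the convergence (i) holds throughout that region, although the energy near the lens is unbounded when $\varrho<r_3$.

Suppose instead that $f$ is supported in a closed ball $D\subset\{r_2<|x|<r_*\}$ and radiates, that is, $u^0\not\equiv0$ outside $D$. Then $\varrho<r_*$. Indeed, the extension of $u^0$ would otherwise agree with $u^0$ on $B_\varrho\setminus D$, and gluing the two would give a nonzero entire outgoing solution. So (iii) applies, and by (ii) the local energy grows faster than linearly along a sequence of times. Yet the field still converges for $|x|\ge r_3$. This is the time-domain counterpart of anomalous localized resonance. The same critical radius is known for lossy time-harmonic models \cite{MN,ACKLM,KLSW,NgA}.
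\end{remark}

\begin{remark}
Our convergence results concern the vacuum region and carry no rate in $t$. The medium must be bounded, so the infinite flat lens is not covered. Corollary \ref{C:transfer} reduces the time-domain validity of other devices, such as the cloaks of \cite{NgC}, to a bound on their lossy solutions. We have carried out the analysis only for the lens \eqref{lens}.
\end{remark}

\end{document}
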